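\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\title{The diameter of the minimum spanning tree of the complete graph with arbitrary node weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each node $i$ of the complete graph a positive weight $w_i$, and each edge $\{i,j\}$ an independent exponential capacity of rate $w_iw_j$. We determine the expected diameter of the minimum spanning tree up to absolute multiplicative constants, for every number $n$ of nodes and every choice of weights. It is the number of iterations that an explicit concave map needs to go from $+\infty$ to $(\sum_i w_i^3)^{-1/3}$. It follows that the expected diameter is always $O(n^{1/3})$, and that it has this order exactly when the normalised third moment of the weights is bounded. Safsafi had obtained the order $n^{1/3}$ under a fourth moment condition and regularity assumptions. For power law weights we find the order of the diameter for every exponent $\tau>1$. For $\tau>3$ we also find the order of typical distances in the strong disorder model of statistical physics. This confirms the predicted order $n^{(\tau-3)/(\tau-1)}$ for $3<\tau<4$ and exhibits a logarithmic correction at $\tau=4$.
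\end{abstract}

\section{Introduction}
\subsection{The model}
Suppose that the edges of a finite connected graph carry distinct positive numbers, called capacities. Exactly one spanning tree has the least total capacity; it is the minimum spanning tree (MST). Kruskal's algorithm builds it by reading the edges in increasing order of capacity and keeping those that close no cycle. For i.i.d.\ capacities on the complete graph with $n$ nodes, Addario-Berry, Broutin and Reed \cite{ABR} proved that the expected diameter of the MST is of order $n^{1/3}$. Its scaling limit was then constructed in \cite{ABGM}.

We study the inhomogeneous version of this tree considered by Safsafi \cite{Saf}. Let $n\geq2$ and let $\mathbf W=(w_1,\dots,w_n)$ be a vector of positive weights. The edge $\{i,j\}$ receives an exponential capacity of rate $w_iw_j$, independently of the other edges. The edges of capacity at most $p$ form the rank-1 inhomogeneous random graph $G(p)$. We write $\T(p)$ for its minimum spanning forest, and $\T=\T(+\infty)$ for the MST. By Kruskal's algorithm, $\T(p)$ consists of the edges of $\T$ of capacity at most $p$, and it has the same components as $G(p)$. Distances are counted in edges, and the diameter of a forest is the largest diameter of its trees.

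Our aim is to find the order of $\diam(\T)$ with no assumption on $\mathbf W$.

\subsection{Notations and main theorems}
Write $\sigma_k=\sum_iw_i^k$. For $u>0$ and $x\in(0,+\infty]$ define
\[
\Phi(u)=\sum_{i=1}^nw_i(1-e^{-uw_i}),\qquad
\mu(u)=\frac{u\Phi'(u)}{\Phi(u)},\qquad
\mu^*(u)=\sup_{v\geq u}\mu(v),\qquad
\Lambda(x)=\int_0^x\mu^*(u)\,du .
\]
The function $\mu$ is continuous, takes its values in $(0,1)$, tends to $1$ at $0$, and decays exponentially at infinity. Hence $\Lambda$ is increasing, concave and bounded, and $\Lambda(x)<x$. Denoting its $k$-th iterate by $\Lambda^k$, we set
\[
D=D(\mathbf W)=\min\left\{k\geq1:\ \Lambda^k(+\infty)\leq\sigma_3^{-1/3}\right\}.
\]
Like the law of $\T$, this integer does not change when all the weights are multiplied by the same number.

\begin{Theorem}\label{main}
There is an absolute constant $A$ such that, for every $n\geq2$ and every vector of positive weights,
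\[
\frac{D(\mathbf W)}{A}\leq\EE[\diam(\T)]\leq A\,D(\mathbf W).
\]
Moreover, for all $x,q\geq1$, with $A_q$ depending only on $q$,
\[
\PP(\diam(\T)\geq xD)\leq A_qx^{-q},\qquad \PP(\diam(\T)\leq D/x)\leq Ax^{-1/3}.
\]
\end{Theorem}

We write $a\asymp b$ when $a/b$ lies between two positive constants. When $D$ is at least logarithmic it can be computed without iterating, because Lemma \ref{orbit} gives, with absolute constants,
\begin{equation}\label{integral}
D+\log n\asymp\int_1^n\frac{1}{1-\mu^*(x\sigma_3^{-1/3})}\,\frac{dx}{x}.
\end{equation}

Our second theorem says exactly when the order is $n^{1/3}$. Put $\Delta=\sigma_2/\sigma_3^{2/3}$, so that $1\leq\Delta\leq n^{1/3}$.

\begin{Theorem}\label{third}
There is an absolute constant $A$ such that the following hold.
\begin{enumerate}[(i)]
\item For all weights, $\EE[\diam(\T)]\leq An^{1/3}$.
\item For all weights, all $\lambda\geq1$ and all $p\geq0$ with $p\sigma_2\geq1-\lambda/\Delta$, we have $\EE[\diam(\T(p))]\geq\Delta/(A\lambda)-1$.
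\item Along a sequence of weight vectors with $n\to\infty$, we have $\EE[\diam(\T)]\asymp n^{1/3}$ if and only if $\sigma_3/n=O((\sigma_2/n)^{3/2})$.
\end{enumerate}
\end{Theorem}

The third theorem concerns power laws. Here the constants may depend on $\tau$ and on the constants in the hypothesis.

\begin{Theorem}\label{power}
Let $\tau>1$ and suppose that $w_i\asymp(n/i)^{1/(\tau-1)}$ uniformly in $1\leq i\leq n$. Then $\EE[\diam(\T)]\asymp d_n(\tau)$ as $n\to\infty$, where
\[
d_n(\tau)=\begin{cases}
n^{1/3}&\text{if }\tau>4,\\
n^{1/3}(\log n)^{-2/3}&\text{if }\tau=4,\\
n^{(\tau-3)/(\tau-1)}&\text{if }3<\tau<4,\\
(\log n)^2&\text{if }\tau=3,\\
\log n&\text{if }2<\tau<3,\\
\log n/\log\log n&\text{if }\tau=2,\\
\log\log n&\text{if }1<\tau<2.
\end{cases}
\]
For $\tau>3$ the same holds for $\T(p)$, uniformly in $p\geq1/\sigma_2$.
\end{Theorem}

\subsection{Further discussion and related work in statistical physics}
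The main theorem of \cite{Saf} gives $\EE[\diam(\T(p))]\asymp n^{1/3}$ from $p=1/\sigma_1$ onwards. It assumes that the empirical law of the weights converges, that its first four moments converge at prescribed rates, that $\sigma_1=\sigma_2+o(n^{2/3})$, and that $\max_iw_i=o(n^{1/3})$. Parts (i) and (ii) of Theorem \ref{third} contain that statement. The removal of the fourth moment condition and a scaling limit, both under the remaining assumptions, are announced in \cite{Saf}, and we claim no novelty for that special case.

The closest work on heavy tails is by Bhamidi and Sen \cite{BS}. They put i.i.d.\ capacities on the giant component of a supercritical rank-1 graph with power law weights and $3<\tau<4$. Assuming among other things that each of the largest weights converges after rescaling, they prove that the MST, with distances divided by $n^{(\tau-3)/(\tau-1)}$, converges in the Gromov--Hausdorff topology. We prove no scaling limit. What Theorem \ref{main} adds to these works is a two-sided estimate for all weights, including those for which no moment predicts the answer. For example, take one weight equal to $\sqrt n$ and all others equal to $1$. Then $\Delta\asymp1$, but Lemma \ref{calculus} gives $1-\mu(u)\asymp(1+\sqrt n\,u^2)/(1+\sqrt n\,u)$ on $[n^{-1/2},1]$, so by \eqref{integral} the diameter is of order $n^{1/4}\log n$. This example also shows that $\mu^*$ cannot be replaced by $\mu$ in \eqref{integral}. When the weights decay fast, $\T$ resembles a weighted recursive tree; heights of such trees are studied by Pain and S\'enizergues \cite{PS}.

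In statistical physics, paths in the MST are the optimal paths under strong disorder. Their typical length is predicted to be of order $n^{1/3}$ for $\tau>4$ and $n^{(\tau-3)/(\tau-1)}$ for $3<\tau<4$ \cite{B03,B07}. The first prediction is treated in \cite{Saf} under the conditions above. As pointed out in \cite{BS}, the second does not follow from Gromov--Hausdorff convergence. We obtain both for rank-1 graphs, together with the boundary case.

\begin{Theorem}\label{typical}
Let the weights be as in Theorem \ref{power} with $\tau>3$, and let $\tilde p=\tilde p_n$ satisfy $1<\liminf\tilde p\sigma_2\leq\limsup\tilde p\sigma_2<\infty$. Put i.i.d.\ capacities with an atomless law on the edges of $G(\tilde p)$. Let $\ell_n$ be the distance between two independent uniform nodes in the MST of its largest component. Then
\[
\lim_{x\to\infty}\ \liminf_{n\to\infty}\ \PP\big(d_n(\tau)/x\leq\ell_n\leq x\,d_n(\tau)\big)=1 .
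\]
\end{Theorem}

As in \cite{ABR,Saf,BS}, we follow the giant component along a geometric sequence of snapshots. We control it with the exponential clocks of Sellke \cite{Sel}, which also underlie the breadth-first walks of \cite{AL,Lim}. Comparing rank-1 graphs with branching processes goes back to \cite{NR}. Here the comparison is made for all self-avoiding paths and across all snapshots at once, so we need no bound on the number of cycles.

We use three classical inequalities for independent random variables. By Harris's inequality \cite{Har}, bounded nonnegative functions that are all decreasing satisfy $\EE\prod_jY_j\geq\prod_j\EE Y_j$. By the BK inequality \cite{BK}, the probability that increasing events occur on disjoint sets of edges is at most the product of their probabilities. By Rosenthal's inequality \cite{Ros}, independent centred variables satisfy, for $m\geq2$,
\[
\EE\Big|\sum_iX_i\Big|^m\leq A_m\Big(\Big(\sum_i\EE X_i^2\Big)^{m/2}+\sum_i\EE|X_i|^m\Big).
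\]

\section{First ingredients of the proof}
\textbf{Notation.} Unless stated otherwise, we scale the weights so that $\sigma_3=1$. Then $w_i\leq1$ and $\Delta=\sigma_2$. The letters $A$ and $\epsilon$ denote large and small positive absolute constants, which may change from line to line. The weight of a set $I$ of nodes is $W(I)=\sum_{i\in I}w_i$, and $G(p)[I]$ is the graph induced on $I$. All paths are self-avoiding.

\subsection{The phase transition}
Define
\[
\delta=1-\mu,\qquad L=\frac1\delta,\qquad L^*=\frac1{1-\mu^*},\qquad p(u)=\frac u{\Phi(u)},\qquad M(u)=u\Phi(u)\delta(u).
\]
The function $p(u)$ increases from the critical value $1/\sigma_2$ to $+\infty$. The picture to keep in mind is that the critical window ends near $u=1$. For large $u$, the giant component of $G(p(u))$ has weight close to $\Phi(u)$, and the rest of the graph is subcritical with branching number close to $\mu(u)$. The accuracy of this picture is governed by $M(u)$.

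\begin{Lemma}\label{calculus}
Let $u>0$ and $\lambda\geq1$.
\begin{enumerate}[(i)]
\item We have $up'(u)/p(u)=\delta(u)$ and $p(u)\Phi'(u)=\mu(u)$. The functions $\Phi(u)/u$, $p(u)/u$ and $\mu(u)/u$ are decreasing. For all $a\geq0$,
\begin{equation}\label{tangent}
p(u)\Phi(a)\leq a-\delta(u)(a-u).
\end{equation}
\item We have $\lambda^{-1}\leq\delta(\lambda u)/\delta(u)\leq\lambda^2$. Consequently $L^*(u)\leq\lambda^2L^*(\lambda u)$, and
\[
(1-\lambda^{-1})\,\delta(u)\leq\log\frac{p(\lambda u)}{p(u)}\leq\frac{\lambda^2-1}2\,\delta(u).
\]
\item With $y_i=uw_i$, we have $u\Phi(u)\asymp\sum_i\min(y_i,y_i^2)$ and $M(u)\asymp\sum_i\min(y_i,y_i^3)$.
\item If $u\geq1$, then $u/4\leq M(u)\leq u^3$ and $\Phi(u)\geq L(u)/4$. Also $\mu(1)\geq1/e$ and $\Phi(1)\asymp L(1)\asymp\sigma_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) follows from differentiation and the concavity of $\Phi$; inequality \eqref{tangent} is the tangent bound at $u$. Next, $M(u)=\sum_iy_i\psi(y_i)$, where
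\[
\psi(y)=1-(1+y)e^{-y}=y^2\int_0^1se^{-sy}\,ds .
\]
Thus $\psi$ increases to $1$, $\psi(y)/y^2$ decreases from $1/2$, and $\psi(1)\geq1/4$. This gives (iii), as well as $1/4\leq M(1)\leq1/2$ and $\lambda\leq M(\lambda u)/M(u)\leq\lambda^3$. Replacing $u$ by $\lambda u$ multiplies $u\Phi(u)$ by a factor in $[\lambda,\lambda^2]$. The bounds on $\delta$ follow, and integrating them gives the bounds on $p$. For (iv) it remains to note that $\Phi(u)=L(u)M(u)/u$, that $\sigma_2/2\leq\Phi(1)\leq\sigma_2$, and that $\Phi'(1)\geq\sigma_2/e$.
\end{proof}

We call the numbers $\Lambda^k(+\infty)$, $k\geq1$, the \emph{orbit points}. Exactly $D-1$ of them exceed $1$. Let $\epsilon_0\leq1/9$ be an absolute constant, to be chosen in the proof of Lemma \ref{late}, and define $x_*>0$ by $\Lambda(x_*)=\epsilon_0x_*$. Since $\Lambda(x)/x$ is decreasing and at least $\mu^*(x)$, and $\Lambda(2)\geq1/e$, we have $x_*>2$ and $\mu^*(x_*)\leq\epsilon_0$.

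\begin{Lemma}\label{orbit}
\begin{enumerate}[(i)]
\item For $x,b>0$ we have $\Lambda(x)\leq x\mu^*(b)+4\int_0^b\mu$. Also $\Lambda(+\infty)\leq20n$.
\item An interval $[a,b]$ contains at most $1+3\int_a^bL^*(u)\,du/u$ orbit points.
\item We have $\int_1^{x_*}L^*(u)\,du/u\leq AD$. In particular $\log x_*$, $L^*(1)$ and $\sigma_2$ are at most $AD$.
\item Estimate \eqref{integral} holds.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) As $\mu(z)/z$ decreases, $\mu(s)\leq2\int_{s/2}^s\mu(z)\,dz/z$. So for $v\leq b$ we have $\mu^*(v)\leq\mu^*(b)+2\int_{v/2}^b\mu(z)\,dz/z$. Integrating in $v$ gives the first claim. Letting $b$ and then $x$ tend to infinity gives $\Lambda(+\infty)\leq4\int_0^\infty\mu$. Finally $\mu(u)\leq4u\Phi'(u)$ for $u\geq1$, and $\int_0^\infty u\Phi'(u)\,du=n$.

(ii) We have $x-\Lambda(x)=\int_0^xdu/L^*(u)$, so Lemma \ref{calculus}(ii) gives
\[
\frac x{3L^*(x)}\leq x-\Lambda(x)\leq\frac x{L^*(x)} .
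\]
The left inequality gives $\int_{\Lambda(x)}^xL^*(u)\,du/u\geq1/3$, which proves (ii).

(iii) If $x\leq x_*$, then $\Lambda(x)\geq\epsilon_0x$ and $L^*(\Lambda(x))\leq\epsilon_0^{-2}L^*(x)$. The right inequality then gives $\int_{\Lambda(x)}^xL^*(u)\,du/u\leq\epsilon_0^{-3}$. Since $\Lambda^D(x_*)\leq1$, the first claim follows. The others follow from $L^*\geq1$, $x_*>2$ and Lemma \ref{calculus}.

(iv) By (i) and (ii), $D\leq2+3\int_1^{20n}L^*(u)\,du/u\leq A\int_1^nL^*(u)\,du/u$, because $L^*$ is nonincreasing and at least $1$. The last integral is also at least $\log n$. The converse follows from (iii), since $L^*\leq2$ beyond $x_*$.
\end{proof}

\subsection{Snapshots of the supercritical phase}
Throughout, $u_0$ is a parameter larger than a sufficiently large absolute constant. Put $\theta=1.01$ and $u_k=\theta^ku_0$ for $k\geq-1$. We write $p_k,\Phi_k,\delta_k,M_k$ for the values of $p,\Phi,\delta,M$ at $u_k$.

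Call a set $C$ of nodes \emph{large} if $W(C)\geq\Phi_0/2$. Given a large component $C$ of $G(p_0)$ and $p\geq p_0$, let $C(p)$ be the component of $G(p)$ that contains $C$, and let $B(p)$ be its complement. Write $C_k=C(p_k)$ and $B_k=B(p_k)$. For a suitable absolute constant $A_0$, let $\R_k$ be the event
\begin{equation}\label{regular}
\frac{\Phi_k}2\leq W(C_k)\leq2\Phi_k,\qquad
p_{k+1}\sum_{i\in B_k}w_i^2\leq1-\frac{\delta_k}2,\qquad
u_k^3\sum_{i\in B_k}w_i^3\leq A_0M_k,
\end{equation}
and let $\R=\bigcap_{k\geq0}\R_k$. The next three theorems are proved in Sections \ref{small}, \ref{above} and \ref{below}.

\begin{Theorem}\label{giant}
The expected number of large components of $G(p_0)$ is at most $8$. The capacities can be coupled with a family $(\xi_i)$ of independent exponential variables of rates $w_i$ so that the following event $\mathcal G$ has probability at least $1-A_qu_0^{-q}$ for every $q\geq1$: the graph $G(p_0)$ has a large component, and each of its large components satisfies $\R$ and
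\begin{equation}\label{inside}
C(p(u))\subset\{i:\xi_i\leq2u\}\qquad\text{for all }u\geq u_0 .
\end{equation}
\end{Theorem}

\begin{Theorem}\label{upper}
For all integers $s\geq1$, $\ \PP(\diam(\T)\geq Asu_0^2D)\leq A_qu_0^{-q}+Au_0^32^{-s}$.
\end{Theorem}

\begin{Theorem}\label{lower}
We have $\PP(\diam(\T)\leq D/(Au_0^3))\leq A/u_0$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u_0$ and $s$ of order $x^{1/3}$ in Theorems \ref{upper} and \ref{lower}. This gives both tail bounds for large $x$, and they are trivial for bounded $x$. The bounds on the expectation follow.
\end{proof}

Write $\PP_C$ for the law conditioned on a given large set $C$ being a component of $G(p_0)$. The first claim of Theorem \ref{giant} gives, for any events $F_C$,
\begin{equation}\label{rooting}
\PP\big(F_C\text{ holds for some large component }C\text{ of }G(p_0)\big)\leq8\max_C\PP_C(F_C).
\end{equation}

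\subsection{Known results}
Let $\xi_i$ be independent exponential variables of rates $w_i$, and put
\[
S(v)=\sum_iw_i\one(\xi_i\leq v),\qquad R_j(v)=\sum_iw_i^j\one(\xi_i>v).
\]
Thus $\EE S=\Phi$ and $\EE R_2=\Phi'$. For $\zeta\geq0$ let $U_k=\inf\{v\geq0:\zeta+p_kS(v)\leq v\}$, so that $U_k=\zeta+p_kS(U_k)$. The next lemma is a form of the constructions in \cite{Sel,AL,Lim}. We recall the proof.

\begin{Lemma}\label{clocks}
\begin{enumerate}[(i)]
\item Mark each node $i$ independently with probability $1-e^{-\zeta w_i}$. Let $\Gamma_k$ be the union of the components of $G(p_k)$ that contain a mark. Then $(\Gamma_k)_{k\geq0}$ has the law of $(\{i:\xi_i\leq U_k\})_{k\geq0}$.
\item The same holds for the components of a fixed node $o$, if we take $\zeta=0$ and set $\xi_o=0$.
\item The graph $G(p_0)$ has a component of weight at least $(b-a)/p_0$ with probability at least $\PP(p_0S(v)>v\text{ for all }v\in[a,b])$.
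\end{enumerate}
\end{Lemma}

\begin{proof}
Explore $\Gamma_0$ from the marks. At each step take a reached but unexamined node $j$, and reveal its edges to the unreached nodes. An unreached node $i$ is hit with probability $1-e^{-p_0w_jw_i}$, independently over $i$. On the side of the clocks, keep a cursor $v$, initially $\zeta$, call $\{i:\xi_i\leq v\}$ the reached set, and advance the cursor by $p_0w_j$ when $j$ is examined. By lack of memory the two procedures have the same transitions, and the second one stops at $U_0$. To go from $p_k$ to $p_{k+1}$, first reveal the edges leaving $\Gamma_k$ with capacity in $(p_k,p_{k+1}]$. This amounts to advancing the cursor by $(p_{k+1}-p_k)W(\Gamma_k)$. No edge between unreached nodes has been revealed, so we may continue with parameter $p_{k+1}$. This proves (i) and (ii).

For (iii) take $\zeta=0$. Whenever no node is waiting to be examined, move the cursor to the next clock and start a new component from its node. Each component occupies an interval of length $p_0$ times its weight, and $p_0S(v)\leq v$ outside these intervals and at their right ends. On the stated event, $[a,b]$ therefore lies in a single interval.
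\end{proof}

We also need a standard martingale bound. Let $N$ be an adapted nondecreasing pure jump process started at $0$, with jumps at most $b$ and with continuous compensator $\widehat N$. Since $1-e^{-t}\geq t/2$ on $[0,1]$, the process $\exp(-N/b+\widehat N/(2b))$ is a supermartingale. Hence, at any fixed time,
\begin{equation}\label{compensator}
\PP(\widehat N\geq4x,\ N<x)\leq e^{-x/b}.
\end{equation}

\section{Dealing with the small components}\label{small}
\subsection{The complement of the giant component is subcritical}

\begin{Lemma}\label{concentration}
For each $u\geq1$ there is an event $\mathcal E(u)$, determined by the clocks and of probability at least $1-A_qu^{-q}$, on which
\begin{gather*}
\sup_{u/4\leq v\leq2u}p(u)|S(v)-\Phi(v)|\leq u\delta(u)M(u)^{-1/3},\\
|p(u)R_2(u)-\mu(u)|\leq\delta(u)M(u)^{-1/3},\qquad u^3R_3(u)+u^4R_4(u)\leq AM(u).
\end{gather*}
\end{Lemma}

\begin{proof}
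Write $y_i=uw_i$ and $M=M(u)$. For $v\in[u/4,2u]$, $1\leq j\leq4$ and $m\geq2$,
\[
\EE\big|y_i^j(\one(\xi_i>v)-e^{-vw_i})\big|^m\leq2y_i^{jm+1}e^{-y_i/4}\leq A_m\min(y_i,y_i^3).
\]
As $M\geq1/4$, Rosenthal's inequality bounds the $L^m$ norms of $u(S(v)-\Phi(v))$ and of $u^j(R_j(v)-\EE R_j(v))$ by $A_m\sqrt M$. The process
\[
S(v)-\Phi(v)-\int_{u/4}^v(R_2(t)-\Phi'(t))\,dt,\qquad u/4\leq v\leq2u,
\]
is a martingale. Apply Minkowski's inequality to the integral and Doob's inequality to the martingale. This shows that $\sup_vu|S(v)-\Phi(v)|$ also has $L^m$ norm at most $A_m\sqrt M$. By Markov's inequality, this supremum and the variables $u^j|R_j(u)-\EE R_j(u)|$ are all at most $M^{2/3}$, except with probability $A_mM^{-m/6}$. To conclude, use $M\geq u/4$, $p(u)=u^2\delta(u)/M$, and $u^j\EE R_j(u)=\sum_iy_i^je^{-y_i}\leq AM$ for $j=3,4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{giant}]
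Let $\mathcal E=\bigcap_{k\geq-1}\mathcal E(u_k)$, so that $\PP(\mathcal E^c)\leq A_qu_0^{-q}$. Put $\zeta=u_0\delta_0/200$. On $\mathcal E$ we have, for all $k\geq0$,
\begin{gather}
p_kS(v)>v\quad\text{for all }v\in[u_k/4,u_{k-1}],\label{e1}\\
p_{k+1}R_2(u_{k-1})\leq1-\delta_k/2,\qquad u_k^3R_3(u_{k-1})\leq A_0M_k,\label{e2}\\
\zeta+p_kS(u_{k+1})\leq u_{k+1}.\label{e3}
\end{gather}
Indeed, the factors $M^{-1/3}$ in Lemma \ref{concentration} are as small as we wish. For \eqref{e1}, note that $p_k\Phi(v)-v=v(p_k/p(v)-1)\geq\epsilon u_k\delta_k$. For \eqref{e2}, we have $p_{k-1}R_2(u_{k-1})\leq e^{-0.9\delta_{k-1}}$ and $p_{k+1}/p_{k-1}\leq e^{0.03\delta_{k-1}}$, and the product is at most $e^{-0.85\delta_k}\leq1-\delta_k/2$. For \eqref{e3}, inequality \eqref{tangent} gives $p_k\Phi(u_{k+1})\leq u_{k+1}-u_k\delta_k/100$, and $u_k\delta_k\geq u_0\delta_0$.

By \eqref{e1} and Lemma \ref{clocks}(iii), a large component exists with probability at least $\PP(\mathcal E)$.

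Now mark the nodes as in Lemma \ref{clocks}(i). A node $i$ lies in $\Gamma_0$ when it is marked or adjacent to a marked component of the graph without $i$. Those components are contained in $\Gamma_0$. So Jensen's inequality gives $\PP(i\in\Gamma_0)\leq1-e^{-aw_i}$, where $a=\zeta+p_0\EE W(\Gamma_0)$. Hence $a\leq\zeta+p_0\Phi(a)$, and \eqref{tangent} yields $a\leq u_0+\zeta/\delta_0\leq2u_0$. Thus $\EE W(\Gamma_0)\leq2\Phi_0$. Given the graph, a large component is unmarked with probability at most $e^{-M_0/400}\leq1/2$. If $I_o$ is the event that $o$ lies in a large component, it follows that
\begin{equation}\label{totalweight}
\sum_ow_o\PP(I_o)\leq4\Phi_0 .
\end{equation}
So there are at most $8$ large components on average, and all of them are marked except with probability $8e^{-M_0/400}$.

Couple the clocks with the marked graph so that $\Gamma_k=\{i:\xi_i\leq U_k\}$ for all $k$. By \eqref{e3}, on $\mathcal E$ we have $U_k\leq u_{k+1}$, and therefore $W(\Gamma_k)\leq u_{k+1}/p_k\leq2\Phi_k$. Every marked large component then satisfies \eqref{inside} and the upper bound on $W(C_k)$.

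For the remaining conditions of \eqref{regular}, fix $o$ and use the representation of Lemma \ref{clocks}(ii), in which $I_o=\{U_0\geq u_0/2\}$. Let $\mathcal E'$ be the event that \eqref{e1} and \eqref{e2} hold for all $k$. Both $I_o$ and $\mathcal E'$ are decreasing in the clocks, and setting $\xi_o=0$ can only help $\mathcal E'$. By Harris's inequality, $\PP(\mathcal E'\mid I_o)\geq\PP(\mathcal E)$. On $I_o\cap\mathcal E'$, an induction using \eqref{e1} and $U_{k+1}\geq U_k$ gives $U_k>u_{k-1}$ for all $k$. Then $W(C_k)=U_k/p_k\geq\Phi_k/2$ and $B_k\subset\{i:\xi_i>u_{k-1}\}$, so the remaining conditions follow from \eqref{e2}. The expected number of large components that violate them is at most $(2/\Phi_0)\sum_ow_o\PP(I_o)\PP(\mathcal E^c)$. By \eqref{totalweight} this is at most $8\PP(\mathcal E^c)$.
\end{proof}

\subsection{How the small components are absorbed}\label{ponds}
Work under $\PP_C$. For $p\geq p_0$, let $\F_p$ be generated by the graph $G(p)[C(p)]$ and the capacities of its edges. This is a filtration. Given $\F_p$, the edges with an endpoint in $B(p)$ have independent capacities. Those inside $B(p)$ have their original laws. Those between $C(p)$ and $B(p)$ have their original laws shifted by $p$.

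So, for each $j\in C(p)$ and $i\in B(p)$, the edge $\{j,i\}$ appears at rate $w_jw_i$. When it does, $C(p)$ absorbs the component of $i$ in $G(p)[B(p)]$, which is distributed as the component of $i$ in a fresh copy of that graph. Borrowing a word from invasion percolation, we call the absorbed component a \emph{pond}. We say that it has \emph{entry} $i$ and is \emph{attached} to $j$. By Kruskal's algorithm, $\T$ contains $\{j,i\}$ and a spanning tree of the pond. The \emph{depth} $d(i)$ of a node is its distance to $C$ in $\T$. The depths of the nodes of $C(p)$ are $\F_p$-measurable.

\subsection{Comparison with Galton--Watson trees}

\begin{Lemma}\label{GW}
Let $B$ be a set of nodes, $p>0$, and $f_h,g_h\in[0,\infty)$ for $h\geq1$. Put $f_h=\infty$ for $h\leq0$, $a_0=\infty$, and $a_h=f_h+pg_h$ for $h\geq1$. Suppose that
\[
g_{h+1}\geq\sum_{i\in B}w_i(1-e^{-w_ia_h})\qquad\text{for all }h\geq0.
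\]
For $i\in B$ let $Y_h(i)=\exp(-\sum_\gamma w_{\mathrm{end}(\gamma)}f_{h-|\gamma|})$, where $\gamma$ ranges over the paths from $i$ in $G(p)[B]$, including the path of length $|\gamma|=0$. Then, for $h\geq0$:
\begin{enumerate}[(i)]
\item $\EE Y_h(i)\geq e^{-w_ia_h}$;
\item if $I$ contains each $i\in B$ with probability $1-e^{-tw_i}$, independently of everything else, then $\EE\prod_{i\in I}Y_h(i)\geq e^{-tg_{h+1}}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The hypothesis passes to subsets of $B$, and we use induction on $h$ for all subsets at once. Claim (i) is trivial for $h=0$. Assume it for $h$, and put $q_i=1-e^{-w_ia_h}$. The variables $1-\one(i\in I)(1-Y_h(i))$ are decreasing in $I$ and in the graph. By Harris's inequality and convexity,
\[
\EE\prod_{i\in I}Y_h(i)\geq\prod_{i\in B}(1-q_i+q_ie^{-tw_i})\geq\prod_{i\in B}e^{-tw_iq_i}\geq e^{-tg_{h+1}} .
\]
This is (ii). Now $Y_{h+1}(i)$ equals $e^{-w_if_{h+1}}$ times the product, over the neighbours $j$ of $i$, of the variables $Y_h(j)$ computed in $B\setminus\{i\}$. So (ii) with $t=pw_i$ gives (i) for $h+1$.
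\end{proof}

Take $B=\{1,\dots,n\}$, $p=p(u)$ with $u\geq1$, and $f_h=0$ for $h\geq1$. The lemma shows that a path of length $h$ starts at $i$ with probability at most $1-e^{-w_ia_h}$, where $a_0=\infty$ and $a_{h+1}=p(u)\Phi(a_h)$. These numbers are at least $u$, and
\[
a_{h+1}-u=\int_u^{a_h}p(u)\Phi'(v)\,dv\leq\int_u^{a_h}\mu^*(v)\,dv\leq\Lambda(a_h-u).
\]
Therefore
\begin{equation}\label{descent}
a_D\leq u+1\leq2u .
\end{equation}

\subsection{Long paths in a subcritical graph}
If $p\sum_{i\in B}w_i^2\leq1-1/\chi$, then summing over all paths in $G(p)[B]$ gives
\begin{equation}\label{paths}
\PP(i\leftrightarrow j)\leq p\chi w_iw_j\quad(i\neq j),\qquad\sum_{j\in B}w_j\PP(i\leftrightarrow j)\leq\chi w_i .
\end{equation}

\begin{Lemma}\label{long}
Suppose that $p\sum_{i\in B}w_i^2\leq1-1/\chi$. Let $B'\subset B$ be nonempty and put $R_j=\sum_{i\in B'}w_i^j$. Let $y>0$ and the integers $m\geq r\geq1$ satisfy
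\[
m^2R_4/R_2^2\leq1/4,\qquad mR_3/R_2\leq y/4,\qquad p\chi y^2\leq1/4 .
\]
Let $X$ be the sum of $w_iw_j$ over the ordered pairs $(i,j)$ that lie in the same component of $G(p)[B]$, at distance at least $r-1$, and whose component has weight at most $4\chi y$. Then
\[
\EE X\geq\frac1{8p}\sum_{k=r}^m(pR_2)^k .
\]
\end{Lemma}

\begin{proof}
For $r\leq k\leq m$, consider the sequences $\gamma=(i_1,\dots,i_k)$ of distinct nodes of $B'$ with total weight at most $y$. If we draw $k$ nodes independently with probabilities $w_i^2/R_2$, the first two assumptions show that we get such a sequence with probability at least $1/2$. So $\sum_\gamma\prod_lw_{i_l}^2\geq R_2^k/2$. Since $1-e^{-t}\geq te^{-t}$ and $py^2\leq1/4$, each $\gamma$ is a path of $G(p)$ with probability at least $\frac12\prod_{l<k}pw_{i_l}w_{i_{l+1}}$.

Condition on this, and apply \eqref{paths} to the other edges. They connect two distinct nodes of $\gamma$ with probability at most $p\chi y^2\leq1/4$. The component of $\gamma$ has expected weight at most $\chi y$. So, with probability at least $1/2$, that weight is at most $4\chi y$ and $\gamma$ is the only path from $i_1$ to $i_k$. These events are disjoint for different sequences with the same endpoints. Multiply their probabilities by $w_{i_1}w_{i_k}$ and sum.
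\end{proof}

\section{Bounding the diameter of the giant component}\label{above}
Put $\kappa=1/500$, and let $K$ be the least integer $K\geq1$ with $\kappa u_K\geq x_*$. We bound separately the parts of the tree built before $p_0$, between $p_0$ and $p_K$, and after $p_K$. In this section $s\geq1$ is an integer.

\subsection{The critical window}

\begin{Lemma}\label{window}
The graph $G(p_0)$ contains a path of length at least $Asu_0^2D$ with probability at most $2^{-s}$.
\end{Lemma}

\begin{proof}
Let $\ell$ be the length of a longest path. At least $\ell-2D$ of its edges are flanked by $D$ further edges on each side. By \eqref{descent} and the BK inequality,
\[
\EE\ell\leq2D+\sum_{i,j}p_0w_iw_j(1-e^{-2u_0w_i})(1-e^{-2u_0w_j})=2D+p_0\Phi(2u_0)^2\leq2D+4u_0^2\Phi(1).
\]
This is at most $Au_0^2D$ by Lemma \ref{orbit}(iii). Markov's inequality gives an integer $m\leq Au_0^2D$ with $\PP(\ell\geq m)\leq1/2$. The BK inequality then gives $\PP(\ell\geq sm)\leq2^{-s}$.
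\end{proof}

\subsection{Growth while the complement is close to critical}

\begin{Lemma}\label{middle}
For every large set $C$, $\ \PP_C\big(\R,\ \max_{i\in C_K}d(i)\geq AsD\big)\leq u_0^32^{-s}$.
\end{Lemma}

\begin{proof}
We may assume that $C$ satisfies $\R_0$. Put $a_0(k)=\infty$, and $f_h(k)=\infty$ for $h\leq0$. For $h\geq1$ put $f_h(K)=0$ and define, for $0\leq k<K$,
\begin{align*}
g_h(k)&=\min\big\{\Phi(a_{h-1}(k)),\ (1-\delta_k/2)\,a_{h-1}(k)/p_{k+1}\big\},\\
f_h(k)&=f_h(k+1)+(p_{k+1}-p_k)g_h(k),\\
a_h(k)&=f_h(k+1)+p_{k+1}g_h(k).
\end{align*}

\emph{Step 1: a submartingale.} Fix $H\geq1$ and let $X_k=\exp(-\sum_{j\in C_k}w_jf_{H-d(j)}(k))$. Condition on $\F_{p_k}$, and suppose that $\R_k$ holds and that $X_k>0$. Then Lemma \ref{GW} applies to $G(p_{k+1})[B_k]$ with the sequences $f_h(k+1)$, $g_h(k)$ and $a_h(k)$. For $j\in C_k$, let $I_j$ be the set of neighbours of $j$ in $G(p_{k+1})$ that lie in $B_k$. The tree path from $C_k$ to a node of $C_{k+1}\setminus C_k$ goes from some $j$ to some $i\in I_j$ and then stays in $G(p_{k+1})[B_k]$. Hence
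\[
X_{k+1}\geq\prod_{j\in C_k}\Big(e^{-w_jf_{H-d(j)}(k+1)}\prod_{i\in I_j}Y_{H-d(j)-1}(i)\Big).
\]
Apply Harris's inequality to the product over $j$, and then Lemma \ref{GW}(ii) with $t=(p_{k+1}-p_k)w_j$. We get $\EE_C[X_{k+1}\mid\F_{p_k}]\geq X_k$. So $X_k$, stopped at the first $k$ for which $\R_k$ fails, is a submartingale with values in $[0,1]$. Since $X_K=0$ when $C_K$ has a node of depth at least $H$,
\begin{equation}\label{subm}
\PP_C\Big(\R,\ \max_{i\in C_K}d(i)\geq H\Big)\leq1-X_0\leq2\Phi_0f_H(0).
\end{equation}

\emph{Step 2: one step of the recursion.} By telescoping, for $k<j\leq K$,
\begin{equation}\label{telescope}
a_{h+1}(k)\leq f_{h+1}(j)+p_j\Phi\big(\max_la_h(l)\big).
\end{equation}
For $0\leq j\leq K$ and $b>0$, call $(h,j,b)$ \emph{valid} if $a_h(k)\leq b\,2^{-(k-j)^+}$ for all $k<K$. We claim that if $(h,j,b)$ is valid, and if $j=0$ or $b\geq2u_j$, then
\begin{equation}\label{contract}
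\Big(h+1,\ j,\ \Big(1-\frac1{4L^*(u_j)}\Big)b\Big)\quad\text{is valid.}
\end{equation}
By Lemma \ref{calculus}(ii), $1-p_l/p_{l+1}\leq\delta_l/50$, and $\delta_l\leq\theta^{2(l-k)}\delta_k$ for $l\geq k$. So, for $j\leq k\leq K$,
\begin{equation}\label{future}
f_{h+1}(k)\leq\sum_{l=k}^{K-1}\frac{\delta_l}{50}\,a_h(l)\leq\frac{\delta_k}{20}\,b\,2^{-(k-j)} .
\end{equation}
For $k\geq j$ this gives $a_{h+1}(k)\leq(\delta_k/20+1-\delta_k/2)\,b\,2^{-(k-j)}$. For $k<j$, combining \eqref{telescope}, \eqref{future} and \eqref{tangent} gives $a_{h+1}(k)\leq(\delta_j/20+1-\delta_j/2)\,b$. Since $\delta_k\geq1/L^*(u_j)$ for $k\geq j$, the claim follows.

\emph{Step 3: iteration.} By \eqref{telescope} with $j=K$ and by \eqref{descent}, the triple $(D,K,8u_K)$ is valid. Suppose that $(h,j,8u_j)$ is valid with $j\geq1$. By \eqref{contract}, $(h',j,2u_j)$ is valid for some $h'\leq h+AL^*(u_j)$, and then so is $(h',j-1,8u_{j-1})$. Once $j=0$ is reached, apply \eqref{contract} another $AsL^*(u_0)$ times. We find that $(h,0,8u_02^{-s})$ is valid for some
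\[
h\leq D+A\sum_{j=1}^KL^*(u_j)+AsL^*(u_0)\leq AsD .
\]
The last inequality follows from Lemma \ref{orbit}(iii), because at most $A$ indices $j\leq K$ have $u_j>x_*$. By \eqref{future}, the right side of \eqref{subm} with $H=h+1$ is at most $M_02^{-s}\leq u_0^32^{-s}$.
\end{proof}

\subsection{Growth once the complement is far from critical}

\begin{Lemma}\label{late}
For every large set $C$, the $\PP_C$-probability that $\R$ holds and that some node is at distance at least $AD+s$ from $C_K$ in $\T$ is at most $2^{-s}$.
\end{Lemma}

\begin{proof}
The constants in this proof do not depend on $\epsilon_0$ until we choose it. Since $u_{K-1}\geq x_*$, we have $\delta\geq1/2$ on $[u_{K-1},\infty)$. So for $k\geq K$ we have $p_k\geq\theta^{1/2}p_{k-1}$ and, on $\R_{k-1}$,
\begin{equation}\label{pressure}
(p_k-p_{k-1})W(C_{k-1})\geq\kappa u_k .
\end{equation}

\emph{Step 1: counting paths.} Say that a node has \emph{level} $k$ if it lies in $C_{k+1}\setminus C_k$. Along a tree path leading away from $C_K$ the levels are nondecreasing, and the edge that leads to a node of level $k$ has capacity at most $p_{k+1}$. Fix distinct nodes $i_1,\dots,i_r$ and integers $K\leq k_1\leq\dots\leq k_r$. The probability that $\R$ holds and that a tree path leaves $C_K$ through $i_1,\dots,i_r$, with these levels, is at most
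\begin{equation}\label{onepath}
\frac{2\Phi_K}{w_{i_r}}\prod_{m=1}^rp_{k_m+1}\,w_{i_m}^2\exp(-\kappa u_{k_m}w_{i_m}).
\end{equation}
To see this, condition successively on $\F_{p_k}$ for $k\geq K-1$. At step $k$ two things must happen. First, for each $m$ with $k_m=k$, the edge leading to $i_m$ must be in $G(p_{k+1})$. This has conditional probability at most $p_{k+1}w_{i_{m-1}}w_{i_m}$, where for $m=1$ we replace $w_{i_0}$ by $W(C_K)\leq2\Phi_K$. Second, each $i_m$ with $k_m=k+1$ must have no edge to $C_k$ in $G(p_{k+1})$. By \eqref{pressure} this has conditional probability at most $\exp(-\kappa u_{k+1}w_{i_m})$. These requirements concern disjoint sets of edges, each edge having an endpoint in $B_k$, so they are conditionally independent. This proves \eqref{onepath}.

For $k\geq K$ define $b_0(k)=\infty$ and
\[
b_{h+1}(k)=\sum_{l\geq k}c_h(l),\qquad c_h(l)=p_{l+1}\sum_iw_ie^{-\kappa u_lw_i}\min\{1,w_ib_h(l)\}.
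\]
By induction, $b_h(k)$ is nonincreasing in $h$. Given a tree path of length $H$ leaving $C_K$, cut it at the first $r$ for which $w_{i_r}b_{H-r}(k_r)\geq1$; such an $r\leq H$ exists. Sum \eqref{onepath} over all sequences that can result from this cut, dropping the requirement that the nodes be distinct. Splitting according to the first node and its level reproduces the recursion for $b_h$: the two cases in the minimum correspond to cutting at that node and to continuing. Hence
\begin{equation}\label{firstmoment}
\PP_C(\R,\ \text{some node is at distance at least $H$ from }C_K)\leq2\Phi_Kb_H(K).
\end{equation}

\emph{Step 2: two steps of the recursion.} For any $x\in(0,\infty]$,
\begin{equation}\label{linear}
c_h(l)\leq p_{l+1}\Phi'(\kappa u_l)\,b_h(l)\leq A\mu^*(\kappa u_l)\,b_h(l)\leq\frac{A\Lambda(x)}{\min(u_l,x)}\,b_h(l).
\end{equation}
Write $\mathsf P(h,x)$ for the property that $b_h(k)\leq x\min(1,x/u_k)$ for all $k\geq K$. Thus $\mathsf P(0,\infty)$ holds. Assume $\mathsf P(h,x)$. Since $\min(1,t)\leq2(1-e^{-t})$,
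\[
\sum_{l:\,u_l\leq x}c_h(l)\leq2\sum_{l:\,u_l\leq x}p_{l+1}\int_{\kappa u_l}^{2x}\Phi'(v)\,dv\leq A\int_0^{2x}p(v)\Phi'(v)\,dv\leq A\Lambda(x).
\]
Here the sums are over $l\geq K$, and we used $\sum_{l:\,\kappa u_l\leq v}p_{l+1}\leq Ap(v)$, which holds because $p_l$ grows geometrically and $p(u)/u$ decreases. For $u_l>x$, \eqref{linear} gives $c_h(l)\leq A\Lambda(x)x/u_l$. Therefore $b_{h+1}(k)\leq A\Lambda(x)\min(1,x/u_k)$. Inserting this in \eqref{linear} gives $c_{h+1}(l)\leq A\Lambda(x)^2/u_l$ for every $l$, and so $b_{h+2}(k)\leq A\Lambda(x)^2/u_k$. Since $b_{h+2}\leq b_{h+1}$, there is an absolute constant $A_1\geq3$ such that
\begin{equation}\label{twosteps}
\mathsf P(h,x)\ \Longrightarrow\ \mathsf P(h+2,A_1\Lambda(x)).
\end{equation}
Also $\mu^*(\kappa u_l)\leq\epsilon_0$. So by \eqref{linear}, after enlarging $A_1$, a bound $b_h(k)\leq y/u_k$ for all $k$ implies $b_{h+1}(k)\leq A_1\epsilon_0y/u_k$ for all $k$. We now choose $\epsilon_0=A_1^{-2}$.

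\emph{Step 3: iteration.} Let $x_0=\infty$ and $x_{m+1}=A_1\Lambda(x_m)$. If $x_{m+1}\geq x_*$, then $x_{m+2}\leq A_1\epsilon_0x_{m+1}=\Lambda(x_m)$. Since $\Lambda^D(+\infty)\leq1<x_*$, some $m\leq2D$ has $x_m<x_*$. By \eqref{twosteps}, $\mathsf P(4D,x_*)$ holds. Hence $b_{4D+t}(K)\leq2^{-t}x_*^2/u_K$ for all integers $t\geq0$. The right side of \eqref{firstmoment} with $H=4D+t$ is then at most
\[
2^{1-t}x_*\Phi(x_*)\leq2^{2-t}M(x_*)\leq2^{2-t}x_*^3 .
\]
Since $\log x_*\leq AD$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
On $\mathcal G$, take a large component $C$. The diameter of $\T$ is at most the length of a longest path of $G(p_0)$ plus twice the largest depth. Apply Theorem \ref{giant}, inequality \eqref{rooting}, and Lemmas \ref{window}, \ref{middle} and \ref{late}.
\end{proof}

\section{Bounding the diameter from below}\label{below}
We build sets of deeper and deeper nodes in two ways: through long ponds, and one edge at a time. We first show that these two mechanisms account for all of $D$.

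\subsection{Splitting the iteration into blocks}
Put $\eta=1/48$ and $z_j=(4u_0)^{2^j}$ for $j\geq0$. \emph{Block} $j$ is the interval $[z_j,z_{j+1})$. Define
\[
r_j=\left\lfloor\frac{\eta\log z_j}{\log(1/\mu^*(z_j))}\right\rfloor .
\]
Only finitely many $r_j$ are nonzero. Call block $j$ \emph{quiet} if it contains an orbit point and $r_j=0$. In that case $\mu^*(z_j)<z_j^{-\eta}$. Let $\nu$ be the number of quiet blocks.

\begin{Lemma}\label{blocks}
We have $D\leq Au_0^3\big(1+\nu+\sum_jr_j\big)$.
\end{Lemma}

\begin{proof}
We have $L^*(z_0)\leq1+1/\log(1/\mu^*(z_0))\leq2+r_0$ and $L^*(1)\leq z_0^2L^*(z_0)$. By Lemma \ref{orbit}(ii), at most $Au_0^3(1+r_0)$ orbit points lie in $[1,z_1]$.

Let $j\geq1$, and put $m=\max(\mu^*(z_{j-1}),1/z_{j-1})$. For $x\geq z_j=z_{j-1}^2$,
\[
\frac{\Lambda(x)}x\leq m+\frac{1-m}{z_{j-1}}\leq\sqrt m ,
\]
where the last step uses $(1+\sqrt m)/z_{j-1}\leq\sqrt m$. So block $j$ contains at most $1+4\log z_{j-1}/\log(1/m)\leq A(1+r_{j-1})$ orbit points. Sum this over the blocks that contain an orbit point, of which there are at most $\nu+\sum_jr_j$.
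\end{proof}

\subsection{Stacking long ponds}

\begin{Lemma}\label{stack}
With probability at least $1-A/u_0$, we have $\diam(\T)\geq\frac14\sum_jr_j$.
\end{Lemma}

\begin{proof}
\emph{Step 1: one scale.} Let $v\geq4u_0$, and write $\mu,\delta,L,M$ for the values at $v$. Let $r\geq1$ be an integer with $\mu^r\geq v^{-\eta}$. Put $\chi=40L$ and $y=v^{-3/4}$. Let $C$ be a large component, and let $\mathcal H\subset C(p(v/4))$ be an $\F_{p(v/4)}$-measurable set. Consider the ponds of weight at most $4\chi y$ that are attached to a node of $\mathcal H$ during $(p(v/4),p(v/2)]$. Let $\mathcal H'$ be the set of their nodes at distance at least $r-1$ from the entry, the distance being measured in the pond. If all nodes of $\mathcal H$ have depth at least $h$, then all nodes of $\mathcal H'$ have depth at least $h+r$.

The weight $N=W(\mathcal H')$ accumulates by jumps of size at most $4\chi y$. We claim that on $\mathcal G\cap\mathcal E(v)$ its $\PP_C$-compensator satisfies
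\begin{equation}\label{drift}
\widehat N\geq\epsilon\mu^{5r}W(\mathcal H).
\end{equation}
Fix $p\in[p(v/4),p(v/2)]$. By \eqref{regular} and Lemma \ref{calculus}(ii), $p\sum_{i\in B(p)}w_i^2\leq1-1/\chi$. By \eqref{inside}, $B(p)$ contains $B'=\{i:\xi_i>v\}$. Write $R_j=R_j(v)$. Since $M^{-1/3}\leq v^{-\eta}\leq\mu$, Lemma \ref{concentration} gives $p(v)R_2\geq\mu-\delta\mu=\mu^2$, that is, $v^2R_2\geq\mu^2LM$. Let $m=r+\lfloor L\rfloor-1$. As $r\leq\eta L\log v$, we have $m\leq2L\log v$. So
\[
\frac{m^2R_4}{R_2^2}\leq\frac{A(\log v)^2}{\mu^4M},\qquad
\frac{mR_3}{R_2}\leq\frac{A\log v}{\mu^2v},\qquad
p\chi y^2\leq\frac{40\sqrt v}M .
\]
Since $M\geq v/4$ and $\mu\geq v^{-\eta}$, the hypotheses of Lemma \ref{long} hold. Next, $\delta(u)\leq\delta v/u$ for $u\leq v$, so $p/p(v)\geq e^{-3\delta}\geq\mu^3$ and $pR_2\geq\mu^5$. Also $\mu^{L-1}\geq1/e$. By Subsection \ref{ponds} and Lemma \ref{long}, the compensator therefore grows at rate at least
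\[
\frac{W(\mathcal H)}{8p}\sum_{k=r}^m\mu^{5k}\geq\frac{\epsilon L\mu^{5r}W(\mathcal H)}p .
\]
Since $\log(p(v/2)/p(v/4))\geq\epsilon\delta$, integration gives \eqref{drift}. Note that the rate is a deterministic function of $p$, $\mathcal H$ and $B(p)$. The clocks serve only to bound this function pathwise, and we never condition on them.

\emph{Step 2: choice of scales.} Call $j$ a \emph{record} if the supremum $\mu^*(z_j)$ is attained at a point $v_j$ of block $j$. For any $j$, that supremum is attained in some block $j'\geq j$. Then $j'$ is a record and $r_j\leq2^{j-j'}r_{j'}$. So the records carry at least half of $\sum_jr_j$. We can thus choose a set $J$ of records of the same parity, all with $r_j\geq1$, such that $\sum_{j\in J}r_j\geq\frac14\sum_jr_j$. We may assume that $J$ is not empty. For $j\in J$, the intervals $[v_j/4,v_j/2]$ are disjoint and increasing, $L(v_j)$ is nonincreasing, and $\mu(v_j)^{r_j}\geq z_j^{-\eta}\geq v_j^{-\eta}$.

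\emph{Step 3: iteration.} Let $\bar v$ be the smallest of these $v_j$, and start from $\mathcal H=C(p(\bar v/4))$. On $\mathcal G$ its weight is at least $\Phi(\bar v)/9\geq L(\bar v)/36$. Apply Step 1 successively with $(v,r)=(v_j,r_j)$ for $j\in J$, each output being the next input. Put
\[
x_j=\frac{L(\bar v)}{36}\prod_{l\in J,\ l\leq j}z_l^{-6\eta}\ \geq\ \frac{L(v_j)}{36}\,z_j^{-1/4}.
\]
By \eqref{compensator}, the $\PP_C$-probability that stage $j$ has $\widehat N\geq4x_j$ and $N<x_j$ is at most $\exp(-\epsilon\sqrt{z_j})$. Suppose that this happens at no stage, and that $\mathcal G$ and all the $\mathcal E(v_j)$ hold. By \eqref{rooting}, this has probability at least $1-A/u_0$. Since $\epsilon z_j^{-5\eta}\geq4z_j^{-6\eta}$, an induction using \eqref{drift} shows that the output of stage $j$ has weight at least $x_j$. The last output is therefore nonempty, and its nodes have depth at least $\sum_{j\in J}r_j$.
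\end{proof}

\subsection{Adding one edge at a time}

\begin{Lemma}\label{single}
With probability at least $1-A/u_0$, we have $\diam(\T)\geq\lfloor(\nu-1)/10\rfloor$.
\end{Lemma}

\begin{proof}
Let $j_1<\dots<j_\nu$ be the quiet blocks. Consider $\alpha=z_{j_m}$ and $\beta=z_{j_{m+10}}$, and let $x$ be an orbit point in block $j_{m+3}$. Block $j_{m+2}$ contains a smaller orbit point, so $\Lambda(x)\geq\alpha^4$. Also $x\leq\beta^{1/64}$ and $\mu^*(\beta)\leq\beta^{-1/48}$. Lemma \ref{orbit}(i) now gives
\begin{equation}\label{mass}
\int_0^\beta\mu\geq\frac{\alpha^4-1}4\geq\alpha^3 .
\end{equation}

Let $\mathcal H\subset C(p(\alpha))$ be $\F_{p(\alpha)}$-measurable. Let $\mathcal H'$ be the set of entries of the ponds attached to a node of $\mathcal H$ during $(p(\alpha),p(\beta)]$, and put $N=\sum_{i\in\mathcal H'}\min(1,\beta w_i)$. If $N\geq1$, then $W(\mathcal H')\geq1/\beta$. For $v\geq\alpha$ we have $\mu(v)\leq\alpha^{-\eta}\leq1/2$, so $p'(v)\geq1/(2\Phi(v))$. By \eqref{inside}, on $\mathcal G$ the compensator satisfies $\widehat N\geq W(\mathcal H)Z$, where
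\[
Z=\sum_iZ_i,\qquad Z_i=\int_\alpha^\beta\psi_i(v)\one(\xi_i>2v)\,dv,\qquad\psi_i(v)=\frac{w_i\min(1,\beta w_i)}{2\Phi(v)} .
\]
Using $\min(1,\beta w_i)\geq vw_ie^{-vw_i}$ and \eqref{mass},
\[
\EE Z\geq\int_\alpha^\beta\frac{v\Phi'(3v)}{2\Phi(3v)}\,dv=\frac1{18}\int_{3\alpha}^{3\beta}\mu\geq\frac{\alpha^3}{20}.
\]
Since $\Phi(v)\geq1/4$, we have $\psi_i\leq2w_i$, and so
\[
\EE Z_i^2\leq2\int_\alpha^\beta\psi_i(v)\int_v^\infty2w_ie^{-2tw_i}\,dt\,dv=2\EE Z_i .
\]
By Chebyshev's inequality, $Z\geq\alpha^3/40$ except with probability $A\alpha^{-3}$. By \eqref{compensator}, the $\PP_C$-probability that $\widehat N\geq\alpha^2/40$ and $N<1$ is at most $e^{-\alpha^2/160}$. On $\mathcal G$ and outside these two events, $W(\mathcal H)\geq1/\alpha$ implies $W(\mathcal H')\geq1/\beta$.

Start from $\mathcal H=C(p(z_{j_1}))$, whose weight is at least $1/8$, and apply this step with $m=1,11,21,\dots$ Each step increases the least depth by at least one. By \eqref{rooting}, the failure probabilities sum to at most $A/u_0$.
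\end{proof}

Since $\diam(\T)\geq1$, Theorem \ref{lower} follows from Lemmas \ref{blocks}, \ref{stack} and \ref{single}. This completes the proof of Theorem \ref{main}.

\section{Proofs of Theorems \ref{third}, \ref{power} and \ref{typical}}

\begin{proof}[Proof of Theorem \ref{third}]
(i) Apply H\"older's inequality to the terms with $y_i\leq1$ in Lemma \ref{calculus}(iii). This gives $u\Phi(u)\leq An^{1/3}M(u)^{2/3}+AM(u)$. Hence, for $u\geq1$,
\begin{equation}\label{holder}
L^*(u)\leq A+A(n/u)^{1/3}.
\end{equation}
By \eqref{integral}, $D\leq An^{1/3}$.

(ii) We may replace $\lambda$ by $12\lambda$, so assume that $\lambda\geq12$. We may also assume that $\chi=\sigma_2/\lambda\geq2$ and, by monotonicity, that $p\sigma_2=1-1/\chi$. Apply Lemma \ref{long} with $B=B'=\{1,\dots,n\}$, $y=1$, $r=\lceil\chi\rceil$ and $m=2r\leq3\chi$. Its hypotheses hold because $\sigma_4\leq\sigma_3=1$, and it gives $\EE X\geq\epsilon\chi\sigma_2$. By \eqref{paths}, the sum of the squared weights of the components has mean at most $\chi\sigma_2$. Split $X^2$ according to whether the two pairs lie in the same component, and use the BK inequality when they do not. This gives
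\[
\EE X^2\leq(4\chi)^2\chi\sigma_2+(\chi\sigma_2)^2\leq17(\chi\sigma_2)^2 .
\]
So $\PP(X>0)\geq\epsilon$, and on that event $\diam(\T(p))\geq r-1\geq\chi/2$.

(iii) The stated condition means that $\Delta\asymp n^{1/3}$, so it is sufficient by (i) and (ii). Suppose that $\Delta=o(n^{1/3})$ along a subsequence. We have $L(u)\leq uL(1)\leq Au\Delta$ for $u\geq1$. Together with \eqref{holder}, this gives $L^*(1)=o(n^{1/3})$. By \eqref{holder}, dominated convergence applies in \eqref{integral} and gives $D=o(n^{1/3})$.
\end{proof}

From now on the constants may depend on $\tau$ and on the constants in the hypotheses of Theorems \ref{power} and \ref{typical}, but not on $n$ or $u_0$.

\begin{proof}[Proof of Theorem \ref{power}]
Put $\alpha=1/(\tau-1)$. In this proof only, scale the weights so that $w_i\asymp i^{-\alpha}$. Write $F_\beta(x)=1+\int_1^xt^{-\beta}dt$.

Suppose first that $\alpha\leq1/2$. Lemma \ref{calculus}(iii), which does not depend on the scaling, gives
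\[
L(u)\asymp\frac{\sigma_2}{u\sigma_3}\quad(u\leq1),\qquad
L(k^\alpha)\asymp\frac{F_{2\alpha}(n/k)}{F_{3\alpha}(n/k)}\quad(1\leq k\leq n),\qquad
L(u)\asymp1\quad(u\geq n^\alpha).
\]
For $\alpha<1/2$, the three ranges contribute $O(\Delta)$, $O(\sigma_2/\sigma_3)$ and $O(\log n)$ to \eqref{integral}. Since $D\geq\epsilon\Delta$ by Lemma \ref{orbit}(iii),
\[
D\asymp\Delta\asymp F_{2\alpha}(n)F_{3\alpha}(n)^{-2/3}\asymp d_n(\tau).
\]
The claim about $\T(p)$ then follows from Theorem \ref{third}(ii). For $\alpha=1/2$, the integral in \eqref{integral} is of order $\int_1^n\log(en/k)\,dk/k\asymp(\log n)^2$.

Suppose now that $\alpha>1/2$. Then $\sigma_3\asymp1$, and $L\asymp1$ on $[\sigma_3^{-1/3},\infty)$. So $D=O(\log n)$, and in this range the orbit crosses any interval $[x,Ax]$ in $O(1)$ steps. For $u=k^\alpha$ with $1\leq k\leq n$, we have $u^2\Phi'(u)=\sum_iy_i^2e^{-y_i}\asymp k$ and $\Phi(u)\asymp F_\alpha(k)$. For $u\geq n^\alpha$ we have $u^2\Phi'(u)\leq n$, and so $\mu(u)\leq A\mu(n^\alpha)$. Hence $\mu^*(k^\alpha)\asymp k^{1-\alpha}/F_\alpha(k)$ and, for $1\leq x\leq n^\alpha$,
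\[
\Lambda(x)\asymp x\quad(\alpha<1),\qquad\Lambda(x)\asymp\frac x{\log(ex)}\quad(\alpha=1),\qquad\Lambda(x)\asymp x^{1/\alpha}\quad(\alpha>1).
\]
The orbit starts between $\Lambda(n^\alpha)$ and $An$. The number of steps is therefore of order $\log n$, $\log n/\log\log n$ and $\log\log n$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
We return to the scaling $\sigma_3=1$, so that $\sigma_2\asymp D\asymp d_n(\tau)\to\infty$.

\emph{Step 1: change of model.} We may take the i.i.d.\ capacities to be uniform on $[0,\tilde p]$. Given that an edge $\{i,j\}$ is in $G(\tilde p)$, the law of its exponential capacity is at squared Hellinger distance $O((\tilde pw_iw_j)^2)$ from this uniform law. The edge is present with probability at most $\tilde pw_iw_j$. Summing over the edges, as in \cite{Jan}, the squared Hellinger distance between the two models is $O(\tilde p^{\,3})=o(1)$. So they can be coupled to agree with probability $1-o(1)$, and we may work with $\T(\tilde p)$. The upper bound on $\ell_n$ then follows from Theorem \ref{main}. For the lower bound, fix $u_0$ and let $n$ be large.

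\emph{Step 2: reduction to size-biased nodes.} Put $\bar w=\sigma_1/n\leq n^{-1/3}$. We have $w_i\geq\epsilon\bar w$ for all $i$, and the empirical laws of $(w_i/\bar w)^2$ are uniformly integrable. Hence $p(u)\sigma_2\to1$ as $u\bar w\to0$, uniformly in $n$. So $\tilde p=p(\tilde u)$ with $\tilde u\bar w\geq\epsilon$. It follows that $\tilde u\geq u_0$, $\Phi(\tilde u)\geq\epsilon\sigma_1$ and $\delta(\tilde u)\geq\epsilon$.

Let $C$ be a large component of $G(p_0)$. On $\mathcal G$, the set $C(\tilde p)$ has weight at least $\epsilon\sigma_1$, so it has at least $\epsilon n$ nodes by the Cauchy--Schwarz inequality. By \eqref{paths} and the regularity of the last snapshot before $\tilde p$, the squared weights of the other components have a sum of conditional mean $O(\sigma_2)=o(\sigma_1^2)$. Those components thus have $o(n)$ nodes, and $C(\tilde p)$ is the largest one, except with probability $\PP(\mathcal G^c)+o(1)$. The uniform law on $C(\tilde p)$ is at most $A$ times the size-biased law, which gives mass $w_i/W(C(\tilde p))$ to $i$. So it suffices to show that, with probability at most $A/u_0$, the event $\mathcal G$ holds and two independent size-biased nodes of $C(\tilde p)$ are within distance $\sigma_2/u_0$.

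\emph{Step 3: projection on $C$.} Under $\PP_C$ and given the process of sets $(C(p))_{p\geq p_0}$, each pond is attached to an independent size-biased node of the component that absorbs it. These choices are also independent of $\F_{p_0}$. Remove the ponds in reverse order, moving a sampled node to the point of attachment whenever its pond is removed. Let $q_P$ be the weight of the pond $P$ divided by the weight of the component just after $P$ is absorbed. Removing $P$ turns two independent size-biased nodes into two independent size-biased nodes, unless both lie in $P$, which has probability $q_P^2$. So the projections on $C$ of our two nodes are within total variation distance $\sum_Pq_P^2$ of an independent size-biased pair in $C$.

Three connected nodes are joined by edge-disjoint paths to a common node. By the BK inequality and \eqref{paths}, the cubed weights of the components of a graph $G(p)[B]$ as in \eqref{paths} therefore have a sum of mean at most $\chi^3\sum_{i\in B}w_i^3$. This is the tree-graph bound of \cite{AN}. Given $\F_{p_k}$ and on $\R_k$, the ponds absorbed during $(p_k,p_{k+1}]$ thus contribute on average at most
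\[
\frac{p_{k+1}-p_k}{W(C_k)}\Big(\frac2{\delta_k}\Big)^3\sum_{i\in B_k}w_i^3\leq\frac{AM_k}{(u_k\Phi_k\delta_k)^2}=\frac A{M_k}
\]
to $\sum_Pq_P^2$. Summing over $k$ gives $\EE_C[\one(\R)\sum_Pq_P^2]\leq A/u_0$. As in \eqref{rooting}, summing over the large components costs a factor $8$.

\emph{Step 4: distances in $C$.} The tree distance between two nodes is at least the distance in $G(p_0)$ between their projections. Since $\Phi(u)\geq u\sigma_2-u^2/2$, we have $p_0\sigma_2\leq1+u_0/\sigma_2$. Counting paths gives
\[
\sum_{i,j}w_iw_j\,\PP\big(\mathrm{dist}_{G(p_0)}(i,j)\leq\sigma_2/u_0\big)\leq\sigma_2\sum_{0\leq k\leq\sigma_2/u_0}(p_0\sigma_2)^k\leq\frac{A\sigma_2^2}{u_0}.
\]
A large component has weight at least $\Phi(1)/2\geq\sigma_2/4$. So an independent size-biased pair in it is within distance $\sigma_2/u_0$ with probability at most $A/u_0$. Altogether, $\limsup_n\PP(\ell_n\leq\sigma_2/u_0)\leq A/u_0$. Letting $u_0\to\infty$ finishes the proof.
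\end{proof}

\renewcommand\refname{Bibliography}
\end{document}
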